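\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\bR}{\mathbf R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\cD}{\mathcal D}
\newcommand{\sT}{\mathscr T}
\newcommand{\bt}{\bm t}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm\zeta}
\newcommand{\bx}{\bm\xi}
\newcommand{\bl}{\bm\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}

\title{On the completeness of Bethe ansatz\\ for supersymmetric spin chains}
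\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider twisted $\gl_{m|n}$ XXX spin chains on subquotients of tensor products of
highest weight modules, with an arbitrary parity sequence. We prove that every eigenvalue
of the higher transfer matrices has the Bethe form. For a regular twist, the Bethe vectors
of admissible solutions are nonzero and span their eigenspaces, and they form a basis in a
generic tensor product of Verma modules. Without admissibility, an eigenspace in a
finite-dimensional irreducible module can have dimension at least two. This disproves the
perfect integrability conjecture for $\gl_{2|2}$.
\end{abstract}

\section{Introduction}
The Bethe ansatz produces candidates for the eigenvectors of an integrable spin chain.
This paper asks, for the XXX spin chains associated with $\gl_{m|n}$, whether the
candidates are nonzero and whether they account for the whole spectrum.

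Let $N=m+n$, let $(s_1,\dots,s_N)$ be a parity sequence, and let
$Q=\mathrm{diag}(Q_1,\dots,Q_N)$ be invertible. We call $Q$ \emph{regular} if the $Q_a$
are distinct. The transfer matrices $\sT_k(u)$ generate the Bethe subalgebra of the super
Yangian $\mathrm Y(\gl_{m|n})$. They are collected in the operator
$\cD_Q=\sum_k(-1)^k\sT_k(u)\tau^k$, where $\tau=e^{-\partial_u}$. Given a highest weight
$\bz=(\zeta_1,\dots,\zeta_N)$ and monic polynomials $\by=(y_1,\dots,y_{N-1})$, put
$y_0=y_N=1$ and
\begin{equation}\label{eq:D}
\cD_{\bz,\by}=(1-X_1\tau)^{s_1}\cdots(1-X_N\tau)^{s_N},\qquad
X_a(u)=Q_a\zeta_a(u)\frac{y_{a-1}(u+s_a)\,y_a(u-s_a)}{y_{a-1}(u)\,y_a(u)}.
\end{equation}
Extending \cite{MTV06,BR08}, Lu \cite{Lu22} proved for the standard parity sequence that if
the roots $\bt$ of $\by$ form an off-diagonal solution of the Bethe ansatz equation, then
the Bethe vector satisfies $\cD_Q\bB(\bt)=\bB(\bt)\cD_{\bz,\by}$. That theorem allows
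$\bB(\bt)=0$, and it gives no information on other eigenvectors.

Our results hold for every parity sequence. They apply to the modules of \cite{Lu22} and to
all finite-dimensional irreducible modules.
\begin{enumerate}
\item \emph{Every} eigenvalue of $\cD_Q$ has the form \eqref{eq:D}, for every invertible
diagonal $Q$. For regular $Q$, the factorization holds as an operator identity, with
polynomial Baxter operators in place of the $y_a$ (Theorem \ref{thm:spec}).
\item Let $Q$ be regular. Call an off-diagonal solution \emph{admissible} if each $y_a$ is
coprime to $\zeta_a$. Its Bethe vector is nonzero and spans its eigenspace, even when the
solution is degenerate. In a generic tensor product of Verma modules these vectors form a
basis (Theorem \ref{thm:adm}).
\item Admissible solutions related by an odd reflection have proportional Bethe vectors
(Corollary \ref{cor:odd}). This was expected in the introduction of \cite{Lu22}.
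\end{enumerate}
One would like to drop admissibility and prove that, for regular $Q$, all eigenspaces in a
finite-dimensional irreducible module are one-dimensional. This would follow from the
perfect integrability conjecture \cite[Conjecture 1.2, Lemma 1.3]{Lu20}. We show that it is
false for $\mathrm Y(\gl_{2|2})$ (Theorem \ref{thm:counter}).

The closest earlier results are the following. Bases of Bethe vectors for $\mathfrak{sl}_2$
with generic parameters were obtained in \cite{TV95}. The spectrum is described in
\cite{MTV14} for tensor products of vector representations of $\gl_N$, in \cite{CLV22} for
those of $\gl_{m|n}$, and in \cite{LM21} for $\gl_{1|1}$. Cyclicity for generic tensor
products of skew $\mathrm Y(\gl_N)$-modules is proved in \cite{IMR}. Item 1 is a super
Yangian analogue of the conjecture of Frenkel and Reshetikhin, proved in \cite{FH15} for
quantum affine algebras with a formal twist. Baxter operators in the super case were
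constructed in \cite{KLT,Zh16}. For supersymmetric Gaudin models, see \cite{ChL,CCL}.

The proofs use two tools which are known for the standard parity sequence. One is the
eigenvector theorem itself, whose extension to other parity sequences was anticipated in
\cite{Lu22}. The other is the coproduct formula for Bethe vectors \cite{TV07,HLPRS}. We
prove both in the generality we need. Polynomiality of the Baxter operators and
nonvanishing of Bethe vectors are then established together, by induction on the weight.

Some questions remain open here. Our counterexample has special evaluation points. It does
not decide the conjecture for $n=0$ or its periodic version. We obtain the non-admissible
part of the spectrum of a tensor product of Verma modules only as a limit of admissible
solutions. Gaudin models are not treated.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:xxx} states the main results.
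They are proved in Section \ref{sec:proof}, except for the counterexample, which occupies
Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:pre}
\subsection{Basics}
Fix $s_1,\dots,s_N\in\{\pm1\}$, with $m$ of them equal to $1$. Let $V$ be the superspace
with basis $e_1,\dots,e_N$, where $e_a$ is even if and only if $s_a=1$. Tensor products
obey the sign rule, and subscripts on operators indicate tensor factors. Let
$P=\sum s_bE_{ab}\otimes E_{ba}$ be the super flip and $R(u)=1+P/u$. Then
$R(u)R(-u)=1-u^{-2}$.

\subsection{Super Yangian}
A module over $\mathrm Y(\gl_{m|n})$ is a superspace $M$ with an even monodromy matrix
$T(u)=\sum E_{ab}\otimes T_{ab}(u)$ such that
\[
R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v).
\]
We freely rescale $T(u)$ by scalar functions, and usually take it to be a monic polynomial.
On $M_1\otimes M_2$ we set $T=T^{(1)}T^{(2)}$. A vector $v$ is \emph{singular of weight}
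$\bz$ if $T_{ab}(u)v=0$ for $a>b$ and $T_{aa}(u)v=\zeta_a(u)v$. The irreducible module
generated by such a vector is denoted by $L(\bz)$.

A $\gl_{m|n}$-module becomes a Yangian module via $T(u)=u+\Omega$, where
$\Omega=\sum s_bE_{ab}\otimes e_{ba}$. For $\lambda\in\C^N$, let $\bM(\lambda)$ be the Verma
module for which $\zeta_a=u-\lambda_a$. Evaluation points are thus absorbed in $\lambda$.
For $\bl=(\lambda^1,\dots,\lambda^\ell)$, put
\[
\bM(\bl)=\bM(\lambda^1)\otimes\dots\otimes\bM(\lambda^\ell),\qquad
\zeta_a(u)=\prod_{j=1}^\ell(u-\lambda^j_a),
\]
and let $v^+$ be the product of the highest weight vectors. A \emph{chain} of highest weight
$\bz$ is a subquotient of some $\bM(\bl)$ in which $v^+$ survives. Tensor products of
evaluation highest weight modules are chains. So is $L(\bz)$ for any monic polynomials
$\zeta_a$ of equal degree. By \cite{Zh96}, this covers all finite-dimensional irreducible
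modules up to rescaling. We write $\bM_z=\bM(z,\dots,z)$. It has a one-dimensional quotient
on which $T(u)=u-z$.

Let $\alpha_a$ be the simple roots, $\bx\in\mathbb Z_{\ge0}^{N-1}$, and
$|\bx|=\sum\xi^a$. Write $M_{\bx}$ for the subspace of a chain $M$ whose weight is that of
$v^+$ minus $\sum\xi^a\alpha_a$. By the PBW theorem, $\bM(\bl)_{\bx}$ is finite-dimensional
and independent of $\bl$, and $T(u)$ depends polynomially on $\bl$. As in category
$\mathcal O$, a chain has a finite filtration in which every quotient containing a given
weight is some $L(\bz')$, with $\zeta'_a$ monic of degree $\ell$. The factor $L(\bz)$ occurs
once, and all others have lower highest weight.

\subsection{Fusion procedure}
Let $\mathbb A_k$ and $\mathbb H_k$ be the antisymmetrizer and the symmetrizer on
$V^{\otimes k}$. One has
\begin{equation}\label{eq:fus}
\mathbb A_kT_1(u-k+1)\cdots T_k(u)=T_k(u)\cdots T_1(u-k+1)\mathbb A_k=:T^{\wedge k}(u)\mathbb A_k,
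\end{equation}
where $T^{\wedge k}(u)$ acts on $V^{\wedge k}\otimes M$. Set
$\sT_k(u)=\str\big(Q^{\otimes k}T^{\wedge k}(u)\big)$ and $\sT_0=1$. These operators commute
and preserve weights. Moreover, $\cD_Q$ is a quantum Berezinian, and
\begin{equation}\label{eq:inv}
\cD_Q^{-1}=\sum_{k\ge0}\str\big(\mathbb H_kQ^{\otimes k}T_1(u)\cdots T_k(u-k+1)\big)\tau^k;
\end{equation}
see \cite[Theorem 2.13]{MR14} and \cite[Section 3.1]{Lu22}. None of this depends on the
order of the basis of $V$. We record a joint eigenvalue of the $\sT_k(u)$ as a scalar
difference operator.

Replacing all $s_a$ by $-s_a$ and $T(u)$ by $T(-u)$ gives a module over
$\mathrm Y(\gl_{n|m})$. By \eqref{eq:inv}, its operator $\cD_Q$ is the image of $\cD_Q^{-1}$
under the anti-automorphism $u\mapsto-u-1$, $\tau\mapsto\tau$. The operator \eqref{eq:D}
transforms in the same way if the roots of $\by$ are negated. We use this symmetry to assume
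$s_1=1$ in inductions on $N$.

\section{XXX spin chains}\label{sec:xxx}
\subsection{Bethe vectors}
Let $\bt=(t^a_i)$, where $1\le a<N$ and $1\le i\le\xi^a$, and let $y_a=\prod_i(u-t^a_i)$. We
call $t^a_i$ a \emph{root of colour $a$}. The sequence $\bt$ is \emph{off-diagonal} if roots
of equal or adjacent colours are distinct. We define $\bB(\bt)\in M_{\bx}$ by the recursion
of \cite{BR08}; see also \cite[Section 4.1]{Lu22}.

For $N=1$, put $\bB=v^+$. Otherwise write $V=\C e_1\oplus W$ and
$T=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Let $M^0\subset M$ be the
subspace on which $e_{11}$ takes the same value as on $v^+$. On $M^0$ we have $C=0$ and
$A=\zeta_1$. Put $r=\xi^1$ and $t_i=t^1_i$. Let $\bV=V^{\otimes r}$ be the module with
monodromy matrix
\[
\bR(u)=R_{0r}(u-t_r)\cdots R_{01}(u-t_1).
\]
The operator $\bT=T_1(t_1)\cdots T_r(t_r)$ on $\bV\otimes M$ satisfies
\begin{equation}\label{eq:int}
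\bR(u)T(u)\,\bT=\bT\,T(u)\bR(u).
\end{equation}
Let $\varphi:\bV\to\C$ take the coefficient of $e_1^{\otimes r}$. The space
$M'=W^{\otimes r}\otimes M^0$, with $T'(u)=D(u)\bR(u)|_W$, is a rescaled chain for $W$. Its
highest weight is $(\zeta_2\,y_1(u+s_2)/y_1(u),\zeta_3,\dots,\zeta_N)$. Let $\bB'\in M'$ be
its Bethe vector for the roots of colours at least $2$. Define
\begin{equation}\label{eq:rec}
\bB(\bt)=\beta\,\bB'\prod_{i<j}\frac{t_i-t_j}{t_i-t_j-s_1},\qquad
\beta=\varphi\bT|_{M'}=B_1(t_1)\cdots B_r(t_r),
\end{equation}
where the product is omitted if $s_1=s_2$.

The vector $\bB(\bt)$ is obtained from $v^+$ by a universal polynomial in the entries of $T$,
so it is compatible with module maps. The operator
$\check R=P_{i,i+1}R_{i,i+1}(t_i-t_{i+1})$ intertwines $\bR$ and $\bT$ with their versions in
which $t_i$ and $t_{i+1}$ are exchanged. It multiplies $\varphi$ and $e_2^{\otimes r}$ by
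scalars. Comparing these scalars shows that $\bB(\bt)$ changes at most by a sign when roots
of one colour are permuted. Since the roots can be reordered to make the denominators in
\eqref{eq:rec} nonzero, these denominators give no poles. The R-matrices act trivially in
the lower block of $T'$ on $(M')^0$. Hence $\bB(\bt)$ is regular at all off-diagonal $\bt$.

\subsection{Bethe ansatz equation}
For two roots $x$ and $x'$, where $x$ has colour $a$, set
\[
c(x,x')=\begin{cases}
(x'-x-s_a)/(x'-x)&\text{if $x'$ has colour $a$ and $s_a=s_{a+1}$},\\
(x'-x+s_{a+1})/(x'-x)&\text{if $x'$ has colour $a+1$},\\
1&\text{otherwise}.\end{cases}
\]
The \emph{Bethe ansatz equation} for an off-diagonal $\bt$ is the system
\begin{equation}\label{eq:bae}
Q_a\zeta_a(x)\prod_{x'\ne x}c(x',x)=Q_{a+1}\zeta_{a+1}(x)\prod_{x'\ne x}c(x,x'),
\end{equation}
with one equation for each root $x$, of colour $a$. It implies that
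$s_aX_a+s_{a+1}X_{a+1}$ has no pole at $x$. Equivalently, each $y_a$ divides
\begin{equation}\label{eq:div}
\begin{split}
&s_aQ_a\zeta_a(u)\,y_{a-1}(u+s_a)\,y_a(u-s_a)\,y_{a+1}(u)\\
&\qquad+s_{a+1}Q_{a+1}\zeta_{a+1}(u)\,y_{a-1}(u)\,y_a(u+s_{a+1})\,y_{a+1}(u-s_{a+1}),
\end{split}
\end{equation}
where the common factor $y_a(u-s_a)$ is deleted if $s_a\ne s_{a+1}$. This second form makes
sense for any $\by$.

An off-diagonal solution is \emph{admissible} if $\zeta_a(t^a_i)\neq0$ for all $a,i$. We
denote by $\mathcal A_{\bt}$ the local algebra of the system \eqref{eq:bae} at $\bt$.

\subsection{Main results}
In the first three statements, $M$ is any chain of highest weight $\bz$.

\begin{thm}\label{thm:eig}
If $\bt$ is an off-diagonal solution of \eqref{eq:bae}, then
$\cD_Q\bB(\bt)=\bB(\bt)\cD_{\bz,\by}$.
\end{thm}

\begin{thm}\label{thm:spec}
\begin{enumerate}
\item Let $Q$ be regular. There are monic polynomials $\wh y_a(u)$ of degree $\xi^a$, with
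coefficients in the image of the Bethe subalgebra in $\End(M_{\bx})$, such that
$\cD_Q=\cD_{\bz,\wh{\by}}$ on $M_{\bx}$. Every eigenvalue on $M_{\bx}$ equals
$\cD_{\bz,\by}$ for a unique $\by$. Here $\deg y_a=\xi^a$, and $y_a$ divides \eqref{eq:div}.
\item For any invertible diagonal $Q$, every eigenvalue on $M_{\bx}$ equals $\cD_{\bz,\by}$
for some $\by$ with $\deg y_a\le\xi^a$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:adm}
Let $Q$ be regular.
\begin{enumerate}
\item Let $\bt$ be an admissible solution. Then $\bB(\bt)\neq0$, and $\bB(\bt)$ spans the
eigenspace of $\cD_{\bz,\by}$ in $M$. The generalized eigenspace is the regular
representation of $\mathcal A_{\bt}$, on which $\wh y_a$ acts as $\prod_i(u-t^a_i)$.
\item For $\bl$ in a nonempty Zariski open set, the spectrum on $\bM(\bl)_{\bx}$ is simple,
and the Bethe vectors of the admissible solutions, taken up to permutations, form a basis.
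For any $\bl$, the eigenvalues on $\bM(\bl)_{\bx}$, counted with multiplicity, are the limits
of these solutions.
\end{enumerate}
\end{thm}

An odd reflection exchanges $e_a$ and $e_{a+1}$, where $s_a\neq s_{a+1}$, and changes the
highest weight of an irreducible module \cite{Mol21,Lu21}. The fermionic reproduction
procedure transforms solutions accordingly, and it preserves the operator \eqref{eq:D}
\cite{HLM19,Lu21}. The following statement therefore applies to it.

\begin{cor}\label{cor:odd}
Let $Q$ be regular, and let $L$ be an irreducible chain for two orderings of the basis of
$V$. Let $\bt$ and $\tilde{\bt}$ be admissible solutions for these orderings with the same
operator \eqref{eq:D}. Then their Bethe vectors in $L$ are nonzero and proportional.
\end{cor}
\begin{proof}
By Theorem \ref{thm:adm}, both vectors span the same eigenspace.
\end{proof}

\begin{thm}\label{thm:counter}
There are a regular $Q$ and a finite-dimensional irreducible $\mathrm Y(\gl_{2|2})$-module
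in which the Bethe subalgebra has an eigenspace of dimension at least two.
\end{thm}

\section{Proof of main results}\label{sec:proof}
\subsection{Proof of Theorem \ref{thm:eig}}\label{sec:eig}
Assume $s_1=1$. Decompose $V^{\wedge k}=U'\oplus U''$, where
$U'=W^{\wedge(k-1)}\wedge e_1\cong W^{\wedge(k-1)}$ and $U''=W^{\wedge k}$. Let
$\wh A,\wh B,\wh C,\wh D$ be the corresponding blocks of $T^{\wedge k}(u)$. Let
$\mathsf w:U'\otimes W\to U''$ be the wedge product.

\begin{lem}\label{lem:gauss}
In any module, put $E=D^{-1}C:M\to W\otimes M$ and $\widetilde A=A-BE$. Then
\[
\wh C=\wh D\,\mathsf wE,\qquad
\wh A-\wh B\,\mathsf wE=D^{\wedge(k-1)}(u-1)\,\widetilde A(u).
\]
\end{lem}
\begin{proof}
We have $T(u)(e_1-E)=e_1\widetilde A$. Apply \eqref{eq:fus} to $w\otimes(e_1-E)$, where
$w\in W^{\wedge(k-1)}$. On the left, $T_k(u)$ acts first and leaves $e_1$ in the last factor.
Since $\mathbb A_k$ kills tensors containing $e_1$ twice, the other factors act through $D$.
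Now compare the components in $U''$ and $U'$.
\end{proof}

Let $\mathbf A,\mathbf B,\mathbf C,\mathbf D$ be the blocks of $\bR^{\wedge k}(u)$, and let
$\bE(u)$ be the operator $E$ for the module $\bV$. Directly from the form of $R$ and
Lemma \ref{lem:gauss},
\[
\varphi\mathbf A=\frac{y_1(u+1)}{y_1(u)}\varphi,\qquad \varphi\mathbf B=0,\qquad
\varphi\mathbf D=\varphi,\qquad \varphi\mathbf C=\varphi\,\mathsf w\bE .
\]
Apply $\bR(u)^{-1}$ to $e_1\otimes w$, where $w\in W^{\otimes r}$. Once $e_1$ is flipped out
of the auxiliary factor, it cannot return. Since
$e_1-\bE=\bR^{-1}e_1\widetilde A$, we obtain on $W^{\otimes r}$
\begin{equation}\label{eq:E}
\widetilde A=\prod_i\big(1-(u-t_i)^{-2}\big),\qquad
e_1\otimes w-\bE w=R_{01}(t_1-u)\cdots R_{0r}(t_r-u)(e_1\otimes w).
\end{equation}

Let $\bar Q=Q|_W$, and let $\sT'_k$ be the transfer matrices of $M'$.

\begin{prop}\label{prop:off}
Put $G(u)=Q_1\varphi\bT\bE(u)-\bar Q\,\varphi\bE(u)\bT:M'\to W\otimes M$. Then
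\[
\sT_k(u)\beta=\beta\big(X_1(u)\sT'_{k-1}(u-1)+\sT'_k(u)\big)
+\str_{U'}\big(\bar Q^{\otimes(k-1)}\wh B\,\mathsf w\big)\,G(u).
\]
\end{prop}
\begin{proof}
Fuse \eqref{eq:int} and apply $\varphi$. The two upper blocks read
\[
\tfrac{y_1(u+1)}{y_1(u)}\wh A\varphi\bT=\varphi\bT(\wh A\mathbf A+\wh B\mathbf C),\qquad
\tfrac{y_1(u+1)}{y_1(u)}\wh B\varphi\bT=\varphi\bT(\wh A\mathbf B+\wh B\mathbf D).
\]
Multiply the second equality on the right by $\mathsf w\bE$, subtract it from the first, and
restrict to $M'$. Lemma \ref{lem:gauss}, applied to $\bV$ and to $M$, and \eqref{eq:E} give
\[
\wh A\beta=\zeta_1(u)\frac{y_1(u-1)}{y_1(u)}\,\beta\,T'^{\wedge(k-1)}(u-1)
+\wh B\,\mathsf w\,\varphi\bT\bE .
\]
Since $\mathbf B$ vanishes on $W^{\otimes r}$, the lower right block gives
\[
\wh D\beta=\beta\,T'^{\wedge k}(u)-\mathsf w\,\wh B\,\varphi\bE\bT .
\]
Multiply by $Q^{\otimes k}$, take supertraces, and add. In the last term, move $\mathsf w$
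around the supertrace using
$\bar Q^{\otimes k}\mathsf w=\mathsf w(\bar Q^{\otimes(k-1)}\otimes\bar Q)$.
\end{proof}

\emph{Generic solutions.} Suppose first that no two roots differ by $0$ or $\pm1$. We use
induction on $N$, the case $N=1$ being trivial. By the induction hypothesis, $\cD_{\bar Q}$
acts on $\bB'$ by the product of the last $N-1$ factors of \eqref{eq:D}. By
Proposition \ref{prop:off}, it suffices to show that $G(u)\bB'=0$.

By \eqref{eq:E} and the case $k=1$ of $\varphi\mathbf C=\varphi\,\mathsf w\bE$, the function
$G$ vanishes at infinity and has only simple poles, at the $t_i$. Put $x_j=t_r-t_j$ and
$\mathsf S=R_{r,r-1}(x_{r-1})\cdots R_{r1}(x_1)$. The residues at $u=t_r$ are
\begin{align*}
\res\bE|_{W^{\otimes r}}&=\prod_{j<r}(1-x_j^{-2})\,P_{0r}\mathsf S^{-1},&
\res\varphi\bE&=\prod_{j<r}(1+x_j^{-1})\,\varphi P_{0r},\\
\res X_1&=-Q_1\zeta_1(t_r)\prod_{j<r}(1-x_j^{-1}),&
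\res\sT'_1&=\mathsf S\,\bar Q_rD_r(t_r),
\end{align*}
where in the first line the factor $0$ initially carries $e_1$. Identifying the $r$-th copy
of $W$ with the target copy, we get
\[
\res G=-\prod_{j<r}(1+x_j^{-1})\,B_1(t_1)\cdots B_{r-1}(t_{r-1})\,\mathsf S^{-1}
\res\big(X_1+\sT'_1\big).
\]
On $\bB'$, the operator $X_1+\sT_1'$ acts by $\sum_as_aX_a$, which is regular at $t_r$ by
\eqref{eq:bae}. So $\res G\,\bB'=0$. The invertible intertwiners $\check R$ move any $t_i$ to
the last position and change $G$ by a scalar. Hence all residues vanish, and $G(u)\bB'=0$.

\emph{All off-diagonal solutions.} We may take $M=\bM(\bl)$. Tensoring with modules $\bM_z$,
where $z$ is not a root, we may assume $\ell\ge|\bx|$. Draw an arrow $x\to x'$ whenever
$c(x,x')=0$. An arrow either raises the colour, or preserves the colour $a$ and adds $s_a$.
So there are no directed cycles, and every connected component containing an arrow has a
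source and a sink. At a source of colour $a$, equation \eqref{eq:bae} gives $\zeta_a(x)=0$.
At a sink it gives $\zeta_{a+1}(x)=0$. In particular,
\begin{equation}\label{eq:noarrow}
\text{for an admissible solution, all the numbers $c(x,x')$ are nonzero.}
\end{equation}

Consider the variety of pairs $(\bz,\bt)$ with $\bt$ an off-diagonal solution. It is cut out
by $|\bx|$ equations, so each of its components has dimension at least $N\ell$. The values
$\zeta_a(x),\zeta_{a+1}(x)$ attached to the various roots are independent affine functions of
$\bz$. Fix a graph with $k$ connected components and at least one arrow. Then $\bt$ depends
on $k$ parameters, while $\bz$ satisfies at least $k+1$ independent conditions. Such pairs
form a set of dimension less than $N\ell$.

Thus the pairs without arrows are dense. They form an affine bundle over an open set of
sequences $\bt$, so the generic solutions are dense too. The map $\bl\mapsto\bz$ is open, and
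the theorem follows by continuity. \qed

\subsection{Coproduct of Bethe vectors}
Write $a(x)$ for the colour of a root $x$.

\begin{prop}\label{prop:cop}
Let $M_1,M_2$ be chains of highest weights $\bz^{(1)},\bz^{(2)}$. In $M_1\otimes M_2$,
\[
\bB(\bt)=\sum_{\bt=I\sqcup J}\pm\,\bB(I)\otimes\bB(J)
\prod_{x\in I}\zeta^{(2)}_{a(x)+1}(x)\prod_{x'\in J}\zeta^{(1)}_{a(x')}(x')
\prod_{x\in I,\,x'\in J}c(x,x').
\]
\end{prop}
\begin{proof}
We use induction on $N$, and assume that $\bt$ is generic and $s_1=1$. For a partition
$\{1,\dots,r\}=I\sqcup J$, let $\bV_{IJ}$ be $\bV$ with the factors in $I$ placed first. Let
$R_{IJ}:\bV_{IJ}\to\bV_{JI}$ be the intertwiner given by the product of the
$R_{ij}(t_i-t_j)$, for $i\in I$ and $j\in J$. Let $\iota_I:W^{\otimes I}\to\bV_{IJ}$ insert
$e_1$ in the factors $J$, and let $\pi_I:\bV_{JI}\to W^{\otimes I}$ be the corresponding
coordinate projection.

As in \eqref{eq:E}, a vector $e_1$ that is flipped away cannot return. This has two
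consequences. First, $\pi_IR_{IJ}\iota_I=1$. Second, the $(1,1)$ entry of $\bR(u)^{-1}$ acts
on $\iota_I$ from the left, and on $\pi_I$ from the right, by the scalar
\[
\prod_{j\in J}\big(1+(u-t_j)^{-1}\big)^{-1}\prod_{i\in I}\big(1-(u-t_i)^{-2}\big)^{-1}.
\]
This scalar determines $I$. So the operators $\iota_I\pi_IR_{IJ}$, transported to $\bV$, are
orthogonal idempotents. By counting ranks, their sum is $1$.

Insert this sum between the two factors of $\bT=\bT^{(1)}\bT^{(2)}$. By the symmetry of
$\bB$, the term labelled by $I$ can be computed, up to sign, in the order $IJ$. On $M'$ we have
\[
\varphi\bT^{(1)}\iota_I\,\pi_IR_{IJ}\bT^{(2)}
=\prod_{j\in J}\zeta^{(1)}_1(t_j)\;\beta^{(1)}(t_I)\,\beta^{(2)}(t_J)\,\Theta,\qquad
\Theta=\prod_{i\in I}D_i^{(2)}(t_i)\;R_{IJ}.
\]
By \eqref{eq:int} for $W$, the map $\Theta$ intertwines $T'=D^{(1)}D^{(2)}\bR_J\bR_I$ with
$(D^{(1)}\bR_I)(D^{(2)}\bR_J)$. It multiplies the singular vector by
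\[
\prod_{i\in I}\zeta^{(2)}_2(t_i)\prod_{i\in I,\,j\in J}\Big(1+\frac{s_2}{t_i-t_j}\Big).
\]
If $s_2=1$, the last product is $\prod c(t_i,t_j)$. If $s_2=-1$, it cancels against the
normalization in \eqref{eq:rec}. So $\Theta\bB'$ is the stated multiple of the Bethe vector in
the tensor product of the two nested chains. Apply the induction hypothesis to it. The
highest weight of the first nested chain supplies the factors $c(x,x')$ of colours $(1,2)$.
\end{proof}

\subsection{Factorization and counting of solutions}
In this subsection $Q$ is regular.

\begin{lem}\label{lem:uniq}
The operator $\cD_{\bz,\by}$ determines $X_1,\dots,X_N$. Together with $\bz$, it determines
$\by$. For fixed $Q,\ell,\bx$, the coefficients of the $y_a$ are universal polynomials in the
coefficients of $\bz$ and the Laurent coefficients of $\cD_{\bz,\by}$ at $u=\infty$.
\end{lem}
\begin{proof}
Write $X_a=u^\ell(Q_a+\sum_{j\geq1}x_{a,j}u^{-j})$ and
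$\prod_a(1-Q_a\tau)^{s_a}=\sum_k\sigma_k(Q)\tau^k$. The coefficient of $u^{k\ell-j}\tau^k$ in
$\cD_{\bz,\by}$ is $\sum_a(\partial\sigma_k/\partial Q_a)x_{a,j}$ plus a polynomial in the
$x_{b,i}$ with $i<j$. The matrix $(\partial\sigma_k/\partial Q_a)_{k,a\le N}$ is invertible.
Indeed, $\sigma_1,\dots,\sigma_N$ are triangularly related to the sums $\sum_as_aQ_a^k$, whose
Jacobian is a nonzero multiple of the Vandermonde determinant. So the $x_{a,j}$ are found
recursively.

Next, $X_a$, $\zeta_a$ and $y_{a-1}$ determine $y_a(u-s_a)/y_a(u)$. Write
$y_a=u^{\xi^a}(1+\sum_jb_ju^{-j})$. The coefficient of $u^{-1}$ in this ratio is $-s_a\xi^a$,
and that of $u^{-j-1}$ is $js_ab_j$ plus a polynomial in $b_1,\dots,b_{j-1}$.
\end{proof}

\begin{lem}\label{lem:count}
For a Zariski dense set of $\bl$, there are at least $\dim\bM(\bl)_{\bx}$ admissible
solutions with distinct $\by$.
\end{lem}
\begin{proof}
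Take generic monic polynomials $f_1,\dots,f_N$ of degree $\ell$. Then the roots of the
polynomials $Q_af_a-Q_bf_b$, $a<b$, are simple and distinct, and none is a root of any $f_k$.
Put $\zeta_a(u)=\ve^{-2\ell}f_a(\ve^2u)$. Consider the triples $\pi=(a,b,x)$ with $x$ a root
of $Q_af_a-Q_bf_b$. There are $\ell$ triples for each positive root. By the PBW theorem,
$\dim\bM(\bl)_{\bx}$ is the number of families of integers $n_\pi\ge0$ such that
\[
\sum_\pi n_\pi(\alpha_a+\dots+\alpha_{b-1})=\sum_a\xi^a\alpha_a,\qquad
n_\pi\le1\ \text{ if }s_a\ne s_b .
\]

Given such a family, we look for a solution made of $n_\pi$ strings for each $\pi$. The
$i$-th string has one root of each colour $a,\dots,b-1$, namely
\[
t^a=\ve^{-2}x+\ve^{-1}h_i,\qquad t^k=t^{k-1}+d_{i,k}\quad(a<k<b).
\]
Write each equation \eqref{eq:bae} as a ratio equal to $1$, and put $g_k=Q_kf_k(x)$. At
$\ve=0$, the equations of one string are $G_k=G_{k+1}$ for $a\le k<b$. Here $G_a=G_b=g_a$,
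and $G_k=g_k(1+s_k/d_{i,k})$ for $a<k<b$. The first $b-a-1$ equations have the nondegenerate
solution $d_{i,k}=s_kg_k/(g_a-g_k)\ne0$.

Replace the last equation by the product of all equations of the string. The factors internal
to the string cancel, and strings of other types contribute $1+O(\ve^2)$. After subtracting
$1$ and dividing by $\ve$, the equation becomes
\[
\kappa h_i-(s_a+s_b)\sum_{j\ne i}\frac1{h_i-h_j}+O(\ve)=0,\qquad
\kappa=\big(\log(f_a/f_b)\big)'(x)\ne0 .
\]
If $n_\pi=1$, it is solved at $\ve=0$ by $h_1=0$. If $n_\pi>1$, a rescaling turns it into the
Stieltjes system $h_i=\sum_{j\neq i}(h_i-h_j)^{-1}$, which is solved by the zeros of the
Hermite polynomial. The Jacobian there is the identity plus a graph Laplacian with positive
weights, so it is invertible.

The implicit function theorem gives a solution for all small $\ve\neq0$. It is admissible
because $d_{i,k}\ne0$ and $f_k(x)\ne0$. The limits of the $\ve^2t^k_i$ recover $(n_\pi)$, so
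different families give different $\by$. Finally, if a polynomial vanishes at all the $\bl$
so obtained, its homogeneous components vanish at the roots of all generic $(f_a)$. Hence it
is zero.
\end{proof}

\subsection{Proof of Theorems \ref{thm:spec} and \ref{thm:adm}}
Let $Q$ be regular. We use induction on $|\bx|$, for all $\ell$ at once. Assume that
Theorem \ref{thm:spec}(1) holds for smaller $|\bx|$.

\emph{Step 1. If $\bt$ is admissible, then $\cD_{\bz,\by}$ is not an eigenvalue in any
composition factor of $M$ other than $L(\bz)$ at the weight of $M_{\bx}$.}

Suppose it is an eigenvalue in a lower factor $L(\bz')$. By the induction hypothesis,
$\cD_{\bz,\by}=\cD_{\bz',\by'}$, where $\deg y'_a\le\xi^a$, with strict inequality for some
$a$. Let $a$ be minimal with $\rho:=y_a/y_a'\ne1$. By Lemma \ref{lem:uniq},
\[
\zeta'_a(u)=\zeta_a(u)\,\rho(u-s_a)/\rho(u).
\]
The rational function $\rho$ is monic of nonnegative degree, so it has a zero. Choose a zero
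$x$ of maximal order such that $\rho$ has smaller order at $x-s_a$. Since $\zeta'_a$ is a
polynomial, $\zeta_a(x)=0$. But $y_a(x)=0$ as well, which contradicts admissibility.

\emph{Step 2. If $\bt$ is admissible, then $\bB(\bt)\ne0$.}

It suffices to treat $M=L(\bz)$. Put $k=|\bx|$ and list the roots as $x_1,\dots,x_k$. Consider
$\widetilde M=L(\bz)\otimes\bM_{z_1}\otimes\dots\otimes\bM_{z_k}$ with generic $z_j$. The
solution $\bt$ is admissible for $\widetilde M$ too.

Take the component of its Bethe vector along
$v^+\otimes\bigotimes_je_{a(x_j)+1,a(x_j)}v^+$. By Proposition \ref{prop:cop}, it equals
\[
\prod_{i,j}(x_i-z_j)\prod_i\zeta_{a(x_i)}(x_i)\sum_\sigma\pm
\frac{\prod_{i<j}c(x_{\sigma(i)},x_{\sigma(j)})}{\prod_j(x_{\sigma(j)}-z_j)},
\]
where $\sigma$ runs over the colour-preserving permutations. The numerators are nonzero by
\eqref{eq:noarrow}. The reciprocals of the denominators are linearly independent functions of
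the $z_j$. So the Bethe vector in $\widetilde M$ is nonzero, and it is an eigenvector by
Theorem \ref{thm:eig}.

The module $\widetilde M$ maps onto a rescaling of $L(\bz)$. By Step 1, the eigenvector does
not lie in the kernel. Its image is a nonzero multiple of the Bethe vector of $L(\bz)$.

\emph{Step 3. Proof of Theorems \ref{thm:spec}(1) and \ref{thm:adm}(2).}

For $\bl$ as in Lemma \ref{lem:count}, we now have $\dim\bM(\bl)_{\bx}$ nonzero Bethe vectors.
Their eigenvalues are distinct by Lemma \ref{lem:uniq}, so they form a basis.

For arbitrary $\bl$, define $\wh y_a$ by substituting the coefficients of the commuting
operators $\sT_k(u)$ into the universal polynomials of Lemma \ref{lem:uniq}. Consider the
identity $\cD_Q=\cD_{\bz,\wh{\by}}$, expanded at infinity, and the vanishing of the remainder
of \eqref{eq:div} modulo $\wh y_a$. Both are polynomial in $\bl$, and both hold on a Zariski
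dense set, as one checks on the basis above. So they hold for all $\bl$, and they pass to
subquotients. This proves Theorem \ref{thm:spec}(1).

The condition that the spectrum is simple and every eigenvalue $\by$ is off-diagonal, with
$y_a$ coprime to $\zeta_a$, is Zariski open in $\bl$. It holds at the points of
Lemma \ref{lem:count}. Where it holds, all eigenvalues come from admissible solutions, and by
Step 2 all admissible solutions give eigenvectors. Since the joint spectrum depends
continuously on $\bl$, Theorem \ref{thm:adm}(2) follows.

\emph{Step 4. Proof of Theorem \ref{thm:adm}(1).}

By Theorem \ref{thm:spec}(1) and Lemma \ref{lem:uniq}, the generalized eigenspace lies in
$M_{\bx}$. By Step 1, it depends only on $L(\bz)$. So we may take $M=\bM(\bl)$ and assume that
its factors include $\bM_{z_1},\dots,\bM_{z_k}$ as in Step 2.

Let $\mathcal O$ be the ring of holomorphic germs at $\bl$, and let $\mathcal R$ be the ring
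of germs at $(\bl,\bt)$ modulo the equations \eqref{eq:bae}. Vary the first $a$ coordinates of
the parameter of $\bM_{z_j}$ simultaneously. To first order, this changes only the logarithmic
equations of colour $a$, by $-1/(t^a_i-z_j)$. These Cauchy matrices have full rank. Hence
$\mathcal R$ is a regular local ring of the same dimension as $\mathcal O$.

The generalized eigenspace deforms to a free $\mathcal O$-module $\mathcal E$, which is
nonzero by Step 2. The roots of $y_a$ are simple, so on $\mathcal E$ we can factor
$\wh y_a=\prod_i(u-\wh t^{\,a}_i)$. By Step 3, the $\wh t^{\,a}_i$ satisfy \eqref{eq:bae}.
Thus $\mathcal E$ is a finitely generated $\mathcal R$-module.

The coordinates of $\mathcal O$ form a regular sequence on $\mathcal E$. By the
Auslander--Buchsbaum formula, $\mathcal E$ is free over $\mathcal R$. Its rank is one because
the generic spectrum is simple. So its fibre at $\bl$ is $\mathcal A_{\bt}$. This algebra is a
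finite-dimensional complete intersection, and therefore has a one-dimensional socle. The socle
is the eigenspace.

\emph{Step 5. Proof of Theorem \ref{thm:spec}(2).}

Approximate $Q$ by regular matrices. The given eigenvalue is then a limit of eigenvalues
$\cD_{\bz,\by^{(j)}}$. Rescale each $y^{(j)}_a$ to have norm one, which does not change
\eqref{eq:D}. Along a subsequence, these converge to nonzero polynomials of degree at most
$\xi^a$, and the functions $X_a(u)$ converge for generic $u$. \qed

\section{Failure of perfect integrability}\label{sec:counter}
We prove Theorem \ref{thm:counter}. Take $(s_a)=(1,-1,1,-1)$ and $\bx=(3,2,3)$. We construct a
family of solutions converging to
\[
\by^0=(u^3-u,\ u^2-u,\ u^3-u),
\]
along which the Bethe vectors have two different limiting directions.

\subsection{Vector representations and their duals}\label{sec:rules}
Let $V(z)$ and $V^*(z)$ be $V$ and $V^*$ with $T(u)=u-z+\Omega$. We call the factors of a
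tensor product of such modules \emph{sites}. Put $\gamma_a=\zeta_a/\zeta_{a+1}$. For $V(z)$ we
have $\gamma_1=(u-z+1)/(u-z)$, and for $V^*(z)$ we have $\gamma_3=(u-z)/(u-z+1)$. All other
ratios equal $1$. Set
\[
b(\bt)=\bB(\bt)\prod_{a=1,2}\prod_{i,j}(t^{a+1}_j-t^a_i)\Big/\prod_{a,i}\zeta_{a+1}(t^a_i).
\]

By weight, $V(z)$ can carry no roots, or one root of each colour in one of the sets
$[1]$, $[12]$, $[123]$. For $V^*(z)$ the sets are $[3]$, $[23]$, $[123]$. In the nonempty
cases, \eqref{eq:rec} shows that $\bB$ is a basis vector times
\[
\pm\prod_a\frac{t^{a+1}-z}{t^{a+1}-t^a}\quad\text{in }V(z),\qquad
\pm\prod_a\frac{t^{a}-z}{t^{a+1}-t^a}\quad\text{in }V^*(z),
\]
the products being over consecutive colours $a,a+1$ present. For $V^*(z)$, note that $B(t)$ is
the invariant pairing $\mathrm{ev}$ of $W$ with $W^*$, up to sign, and that
$\mathrm{ev}\circ\Omega=-\mathrm{ev}\circ P_{01}$. Thus $b$ is a basis vector times
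$\pm1/(t^1-z)$ in $V(z)$, and times $\pm1/(t^3-z+1)$ in $V^*(z)$.

By Proposition \ref{prop:cop}, in a tensor product of sites, $b$ is a sum over all placements
of the roots on the sites. Up to sign, each term is the product of the one-site vectors and of
the following factors.
\begin{itemize}
\item[(i)] For each root $x$ of colour $a$, the values $\gamma_a(x)$ of all sites to the left
of $x$.
\item[(ii)] For each $x$ strictly to the left of $x'$, the factor $x'-x+s_{a+1}$ if their
colours are $(a,a+1)$, and the factor $x'-x$ if their colours are $(a+1,a)$.
\end{itemize}
Write $k_a$ for a root of colour $a$ equal to $k$. At $\by^0$, the vanishing factors (ii) are
given by the arrows
\begin{equation}\label{eq:arrows}
(-1)_1\to0_2\to0_1\to1_2\to1_1,\qquad 1_3\to1_2\to0_3\to0_2\to(-1)_3 .
\end{equation}
If $x\to x'$, then in a nonzero term $x'$ is not to the right of $x$.

\subsection{The module}
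Let $S=V(1)\otimes V(0)$ and $S^*=V^*(0)\otimes V^*(1)$. Let $K$ be the irreducible module
with the highest weight of $S\otimes S^*$; it is finite-dimensional. Let $F_0$ be a product of
twelve sites, of types
\[
V^*,V^*,V,V,V,V^*;\quad V,V,V^*,V^*,V^*,V.
\]
Let $F_1$ be a product of three sites $V$ and three sites $V^*$. Put $F=F_0\otimes F_1$ and
$L=K\otimes F$. Let $z_1,z_2,\dots$ be the evaluation points of $F$, in order.

\begin{lem}\label{lem:irr}
There is a finite set $\Sigma\supset\{-2,\dots,2\}$ such that $L$ is irreducible whenever all
$z_j$, and all $z_j-z_i$ with $i<j$, lie outside $\Sigma$.
\end{lem}
\begin{proof}
Let $\widetilde T(u)$ be the supertranspose of $T(u)^{-1}$ in the auxiliary space. Like $T$,
it is multiplicative on tensor products. Choose $\Sigma$ so that $T(u)$ and $\widetilde T(u)$
are regular and invertible on $K$, $V(0)$ and $V^*(0)$ for $u\notin\Sigma$.

Add the sites one at a time. Let $M$ be the product constructed so far, assumed irreducible.
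On $M\otimes V(z)$ we have $T_0(z)=T^M_0(z)P_{01}=P_{01}T_1^M(z)$, where $1$ labels the new
site. The entries of this matrix span $\End(V)\,T_1^M(z)$, and $T_1^M(z)$ is invertible. So
the image of the Yangian contains $\End(V)$. It then contains the entries of
$T^M_0(u)=T_0(u)(u-z+P_{01})^{-1}$. Hence $M\otimes V(z)$ is irreducible.

On $V^*(z)$ we have $\Omega^2=0$, because $\mathrm{sdim}\,V=0$. So $\widetilde T(u)$ is
proportional to $u-z+P$, and the same argument applies with $\widetilde T$ in place of $T$.
\end{proof}

Let $Z$ and $Z^*$ be the monic polynomials whose roots are the evaluation points of the sites
of $F$ of types $V$ and $V^*$, respectively. For $L$ we have
\[
\gamma_1=\frac{(u+1)Z(u+1)}{(u-1)Z(u)},\qquad\gamma_2=1,\qquad
\gamma_3=\frac{(u-1)Z^*(u)}{(u+1)Z^*(u+1)}.
\]
The equations of colours $1$, $3$ and $2$ are, respectively,
\begin{gather*}
Q_1\gamma_1(x)y_2(x)=Q_2y_2(x+1),\qquad Q_3\gamma_3(x)y_2(x+1)=Q_4y_2(x),\\
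Q_2\,y_1(x-1)y_3(x)=Q_3\,y_1(x)y_3(x-1).
\end{gather*}
For $y_2=u^2-u$, the first two follow from
\begin{equation}\label{eq:tune}
y_1\mid Q_1Z(u+1)-Q_2Z(u),\qquad y_3\mid Q_3Z^*(u)-Q_4Z^*(u+1).
\end{equation}
We regard \eqref{eq:tune} as two linear systems for the monic cubic factors of $Z$ and $Z^*$
that come from $F_1$.

We now choose $Q$ and $F_0$. First omit $F_0$ and take $\by=\by^0$. Let $\Delta$ be the forward
difference, $\mu=Q_1/(Q_1-Q_2)$ and $\nu=Q_4/(Q_4-Q_3)$. The systems have the unique solutions
$(1+\mu\Delta)^{-1}(u^3-u)$ and $(1+\nu\Delta)^{-1}(u^3-u)$. For large $\mu$ and $\nu$, their
roots are asymptotic to $\mu$ and $\nu$ times the roots of $x^3-3x^2+6x-6$, which are simple
and nonzero. Fix a regular $Q$ with $1\ll\mu\ll\nu$. Then the six roots satisfy the conditions
of Lemma \ref{lem:irr}.

Next fix the points of $F_0$, generic and very large. This perturbs the two linear systems
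only slightly. Thus, for $y_1,y_3$ near $u^3-u$, the conditions \eqref{eq:tune} determine the
points of $F_1$ holomorphically, and $L$ is irreducible.

\subsection{A family of eigenvectors}
Put $q=Q_3/Q_2$. For small $p=(p_1,p_3)$ and $w=(w_{-1},w_0,w_1)$, let $y_2=u^2-u$, and let
$y_1,y_3$ be the monic cubics with
\[
y_1(k)=q^{-k}p_1w_k,\qquad y_3(k)=p_3w_k,\qquad k=-1,0,1 .
\]
The equations of colour $2$ hold identically. Choose $F_1$ by \eqref{eq:tune}, and put
\[
b^\sharp=b(\bt)\prod_i(t^1_i-1)\prod_i(t^3_i+1).
\]

We compute $b^\sharp$ in $S\otimes S^*\otimes F$ or in $S^*\otimes S\otimes F$. In both cases it
lies in $K'\otimes F$, where $K'$ is generated by the highest weight vector of the first four
sites. Its image in $L$ is the same in both cases. By the rules of Section \ref{sec:rules},
the total contribution of $S$, $S^*$ and the new multiplier is as follows.
\begin{itemize}
\item A root $x$ of colour $1$ gets $x-1$ if it is to the left of $S$, gets $1$ if it is in
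$S$, and gets $x+1$ if it is to the right of $S$.
\item A root $x$ of colour $3$ gets $x+1$ if it is to the left of $S^*$, gets $1$ if it is in
$S^*$, and gets $x-1$ if it is to the right of $S^*$.
\end{itemize}
In particular, $b^\sharp$ is holomorphic in the roots and the evaluation points near $\by^0$.

We claim that $\cD_Qb^\sharp=b^\sharp\cD_{\bz,\by}$ in $L$ along the family. We may assume that
all $p_i$ and $w_k$ are nonzero. Move the roots of $y_2$ slightly, keeping $y_3$ fixed. The
equations of colour $2$ are two independent linear conditions on $y_1$, so they can be solved
nearby. The equations of colours $1$ and $3$ can then be solved for $F_1$. Thus $\bt$ is a
limit of off-diagonal solutions at which $b^\sharp$ is a finite multiple of $\bB$. The claim
follows from Theorem \ref{thm:eig}.

\begin{lem}\label{lem:van}
In $L$, the vector $b^\sharp$ is divisible by $p_1p_3w_{-1}w_0w_1$.
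\end{lem}
\begin{proof}
In a nonzero term, $(-1)_1$ is not to the right of $S$, and $1_1$ is not to the left of $S$.
Likewise, $1_3$ is not to the right of $S^*$, and $(-1)_3$ is not to the left of $S^*$. We
combine this with \eqref{eq:arrows} to show that on each of the five hyperplanes all terms
vanish.

If $p_1=0$, the first path in \eqref{eq:arrows} is present. It forces all three roots of
colour $1$ into the two sites of $S$, which is impossible. The case $p_3=0$ is the same, with
the second path and $S^*$.

If $w_0=0$, the cycle $0_2\to0_1\to1_2\to0_3\to0_2$ is present. It forces both roots of colour
$2$ onto one site, which is impossible.

If $w_{-1}=0$, the path $(-1)_1\to0_2\to(-1)_3$ is present. No placement is compatible with it
in the order $S\otimes S^*\otimes F$.

If $w_1=0$, the path $1_3\to1_2\to1_1$ is present. No placement is compatible with it in the
order $S^*\otimes S\otimes F$.
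\end{proof}

\begin{lem}\label{lem:comp}
The vector $b^\sharp\in L$ has two coordinates equal to $p_1p_3^2w_{-1}w_0w_1$ and
$p_1^2p_3w_{-1}w_0w_1$, up to holomorphic factors that are nonzero at $\by^0$.
\end{lem}
\begin{proof}
We use coordinates in which all roots are placed in $F_0$. Then $K$ contributes
$y_1(-1)y_3(1)=q\,p_1p_3w_{-1}w_1$.

For the first coordinate, let the first six sites of $F_0$ carry the colours
\[
[3],\ [3],\ [12],\ [12],\ [1],\ [3].
\]
By (ii), a root $x$ of colour $3$ gets $x(x-1)$ on either of the first two sites, and
$x(x+1)$ on the last. So every term is divisible by the root of $y_3$ near $0$, that is, by
$y_3(0)=p_3w_0$. Divide by it and evaluate at $\by^0$.

The first path in \eqref{eq:arrows} leaves one placement of colours $1$ and $2$, namely
$\{1_1,1_2\}$, $\{0_1,0_2\}$, $\{(-1)_1\}$, and its factors are nonzero. The root $1_3$ must be
on the last site, while $0_3$ and $(-1)_3$ occupy the first two sites in either order. The two
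resulting terms are nonzero, and they have different poles as functions of the evaluation
point of the second site. So their sum is nonzero for generic $F_0$.

For the second coordinate, let the last six sites of $F_0$ carry
\[
[1],\ [1],\ [23],\ [23],\ [3],\ [1].
\]
A root $x$ of colour $1$ gets $x(x+1)$ on either of the first two sites, and $x(x-1)$ on the
last. So every term is divisible by $y_1(0)=p_1w_0$. After division, at $\by^0$, the second
path in \eqref{eq:arrows} forces the placement $\{0_2,(-1)_3\}$, $\{1_2,0_3\}$, $\{1_3\}$. The
root $(-1)_1$ is on the last site. The two orders of $0_1$ and $1_1$ give a nonzero sum, as
before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By Lemma \ref{lem:van}, the vector $h(p,w)=b^\sharp/(p_1p_3w_{-1}w_0w_1)$ is holomorphic. By
continuity, it satisfies $\cD_Qh=h\,\cD_{\bz,\by}$ also at $w=0$. There $\by=\by^0$, and the
irreducible module $L$ does not depend on $p$.

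The vector $b^\sharp$ depends only on the products $p_iw_k$, so $h(cp,c^{-1}w)=c\,h(p,w)$.
Hence $h(p,0)=p_1h_1+p_3h_3$ for some $h_1,h_3\in L$. By Lemma \ref{lem:comp}, two coordinates
of $h(p,0)$ are nonzero multiples of $p_3$ and of $p_1$. So $h_1$ and $h_3$ are linearly
independent. Both are eigenvectors with eigenvalue $\cD_{\bz,\by^0}$.
\end{proof}

\end{document}
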